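\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\I}{\mathbb I}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\cop}{\operatorname{cop}}

\begin{document}

\title[What can be learned about a causal graph?]{What can be learned about a causal graph without smoothness? An exact answer via relabelled copulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
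\maketitle

\section*{Keywords}
Causal discovery, conditional independence, copula, faithfulness, pointwise consistency

\section*{Abstract}
Causal discovery under the Markov and faithfulness assumptions is known to be pointwise consistent in parametric models and under smoothness conditions. We determine what remains of this guarantee when the data are only assumed to have a density, or even a continuous, strictly positive density on the unit cube. We first prove that, in every dimension, a property of the conditional independence structure can be decided consistently if and only if it depends on the unconditional independences alone. We then show that two different graphical structures, with latent and selection variables allowed, cannot be told apart in the limit if and only if they are nested and have the same unconditional independences. This yields the learnable features of every family of graphs. For the family of all directed acyclic graphs they are exactly the functions of the marginal dependence graph, so no causal discovery algorithm is pointwise consistent. If the number of edges is known, however, the whole Markov equivalence class can be learned for arbitrary densities. Finally, no causal relation can be consistently distinguished from pure latent confounding, even where faithfulness identifies it.

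\section{Introduction}

Causal discovery algorithms such as PC and FCI \cite{SGS} infer a graph from an i.i.d.\ sample. They rest on the Markov and faithfulness assumptions, which together say that the conditional independences of the data are exactly the $d$-separations of the true graph. Their standard justification is \emph{pointwise consistency}: for each fixed distribution, the output is correct with probability tending to one. Robins, Scheines, Spirtes and Wasserman \cite{RSSW} showed that this cannot be improved to uniform consistency.

Pointwise consistency is classical for discrete and Gaussian data. In nonparametric models it was proved by Aragam \cite{Aragam} under Lipschitz or H\"older conditions, and by Boeken, Forr\'e and Mooij \cite{BFM} under equicontinuity. Do the Markov and faithfulness assumptions suffice by themselves? If they do not, which part of the graph can still be learned? We are not aware of an earlier answer to these questions.

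The closest work concerns a single conditional independence. Shah and Peters \cite{SP} proved that a test with uniform level has trivial power; see \cite{Aragam} for an extension to graphical models. Boeken, Skapinakis, Genin and Mooij \cite{BSGM} ruled out pointwise consistent finite-precision tests, and Sutherland \cite{Suth} recently ruled out all pointwise consistent tests. These results do not determine what causal discovery can achieve. The promise of faithfulness to a graph from a given family shrinks both hypotheses, and an algorithm need not test statements one at a time. Indeed, we will meet large families in which every conditional independence can be decided.

Our starting point is an idea from the study of simplified copulas by Mroz, Fuchs and Trutschnig \cite{MFT}. Completely dependent copulas and empirical copulas store the other coordinates in the fine structure of the conditioning coordinate. They therefore satisfy conditional constraints and still approximate every copula in the uniform metric, whereas in total variation such an approximation fails. We use the same device to store \emph{measurement error}. Relabelling the values of each variable by a measure-preserving map changes no conditional independence and no causal relation. Yet relabellings close to the identity imitate, for any given test and sample size, a small independent noise on each variable. The statistical problem thus becomes the structural problem of which conditional independence structures small noise can produce.

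We obtain two classifications in this way. The first needs no graph: a function of the conditional independence structure can be estimated consistently if and only if it depends on the unconditional independences alone (Theorem \ref{thm:all}). The second concerns pairs of graphs, with latent and selection variables allowed: two different structures admit no consistent test if and only if they are nested and have the same unconditional independences (Theorem \ref{thm:pairs}). The positive assertions hold for all densities, and the negative ones already for continuous, strictly positive copula densities.

Both questions above are answered as a consequence. Among all directed acyclic graphs (DAGs), exactly the functions of the marginal dependence graph can be learned (Theorem \ref{thm:dags}). Knowing one integer, the number of edges, makes the whole Markov equivalence class learnable (Corollary \ref{cor:edges}). With latent variables, the impossibility of uniformly consistent causal inference \cite{RSSW} becomes, in our setting, an impossibility of pointwise consistent inference (Theorem \ref{thm:causal}).

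Section \ref{sec:prelim} fixes the notation. Section \ref{sec:noise} shows how relabellings imitate noise. Arbitrary structures are treated in Section \ref{sec:all}, pairs of graphs in Section \ref{sec:pairs}, and causal discovery in Section \ref{sec:causal}. A three-dimensional example accompanies the text. Appendix \ref{app:A} verifies some standard facts, and Appendix \ref{app:B} contains the two constructions behind Section \ref{sec:pairs}.

\section{Notation and preliminaries}\label{sec:prelim}

Fix $d\ge 3$, put $V:=\{1,\dots,d\}$, and let $\lambda$ be Lebesgue measure on $\I:=[0,1]$. We consider three classes $\DD\supseteq\CC\supseteq\CC_+$: all probability densities on $\I^d$, all copula densities (those with uniform univariate marginals), and all copula densities that are continuous and strictly positive on $\I^d$. Data on $\mathbb R^d$ can be moved into the cube coordinate by coordinate. Passing from a density to its copula changes no conditional independence. If $q\in\DD$ is continuous and strictly positive, with marginal densities $q_v$ and marginal distribution functions $Q_v$, its copula density $\cop(q)\in\CC_+$ is given by
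\begin{equation}\label{eq:cop}
 \cop(q)\big(Q_1(y_1),\dots,Q_d(y_d)\big)=\frac{q(y)}{\prod_{v} q_v(y_v)} .
\end{equation}

We also use densities $f$ on $\Omega^d$ with respect to $\mu^d$, where $(\Omega,\rho)$ is a compact metric space and $\mu$ is a Borel probability measure. For $A\subseteq V$ the marginal density is $f_A$, and $AB$ stands for $A\cup B$. We say that $f$ has uniform marginals if $f_v=1$ for all $v$.

A \emph{statement} is a triple $s=(A,B\,|\,C)$ of disjoint subsets of $V$ with $A,B\ne\emptyset$. It is \emph{marginal} if $C=\emptyset$. It holds for $X\sim f$ if $X_A$ and $X_B$ are conditionally independent given $X_C$, that is, if
$$
 \Delta_s(f):=\big\|f_{ABC}-f_{AC}f_{BC}/f_C\big\|_1 \qquad (0/0:=0)
$$
vanishes. The \emph{structure} $I(f)$ is the set of all statements that hold. For a set $I$ of statements, $I^0$ denotes its marginal statements. For $\PP\subseteq\DD$ we write $\PP(I):=\{f\in\PP: I(f)=I\}$, and we say that $I$ \emph{occurs} in $\PP$ if $\PP(I)\neq\emptyset$.

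Two operations will be needed. A \emph{relabelling} from $(\Omega',\mu')$ to $(\Omega,\mu)$ is a tuple $h=(h_v)_{v\in V}$ of measure-preserving maps $h_v:\Omega'\to\Omega$, which need not be injective. We put $(f\circ h)(x):=f(h_1(x_1),\dots,h_d(x_d))$. The \emph{product} of densities $f$ on $\Omega^d$ and $g$ on $(\Omega')^d$ is the density $(f\otimes g)((\omega_v,\omega'_v)_v):=f(\omega)g(\omega')$ on $(\Omega\times\Omega')^d$. The following facts are essentially known; compare \cite{Lau24} for (1) and \cite{Stud} for (3).

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $|\Delta_s(f)-\Delta_s(g)|\le4\|f-g\|_1$. In particular, $I(g)\subseteq I(f)$ for all $g$ in some $L^1$-neighbourhood of $f$.
\item $(f\circ h)_A=f_A\circ h$ and $I(f\circ h)=I(f)$ for every relabelling $h$.
\item $I(f\otimes g)=I(f)\cap I(g)$. If $\sum_j\|g_j-1\|_\infty<\infty$, then also $I(f\otimes g_1\otimes g_2\otimes\cdots)=I(f)\cap\bigcap_jI(g_j)$.
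\end{enumerate}
\end{lemma}

A \emph{test} is a sequence of measurable maps $\varphi_n:(\I^d)^n\to\I$, and $\E_f\varphi_n$ is the expectation under an i.i.d.\ sample from $f$. Note that
\begin{equation}\label{eq:tv}
 |\E_f\varphi_n-\E_g\varphi_n|\le n\|f-g\|_1 .
\end{equation}
Two subsets of $\DD$ are \emph{discernible} if some test satisfies $\E_f\varphi_n\to0$ for every $f$ in the first and $\E_f\varphi_n\to1$ for every $f$ in the second. A \emph{feature} is any function $\theta$ on the finite collection of all sets of statements. It is \emph{learnable} on $\PP$ if there are estimators $\hat\theta_n$, possibly randomized, such that for each $f\in\PP$ the probability of $\hat\theta_n=\theta(I(f))$ tends to one. It is \emph{strongly learnable} if the equality holds almost surely for all large $n$. If $\theta$ is learnable on $\PP$ and $\theta(I)\ne\theta(J)$, then $\PP(I)$ and $\PP(J)$ are discernible.

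All our positive results come from two classical estimators.

\begin{lemma}\label{lem:est}
The feature $I\mapsto I^0$ is strongly learnable on $\DD$. Moreover, for each statement $s$ there are estimators $\hat\Delta_{s,n}$ that converge almost surely to $\Delta_s(f)$ for every $f\in\DD$.
\end{lemma}
\begin{proof}
The empirical distribution function $F_n$ satisfies $\|F_n-F\|_\infty=o(n^{-1/4})$ almost surely \cite{Kiefer}. Accept $(A,B\,|\,\emptyset)$ when $\|(F_n)_{AB}-(F_n)_A(F_n)_B\|_\infty\le n^{-1/4}$. This rule is almost surely correct for all large $n$. Next, histogram estimators $\hat f_n$ with suitably shrinking cubic cells satisfy $\|\hat f_n-f\|_1\to0$ almost surely for every density \cite[Chapter 3]{DG}. By Lemma \ref{lem:basic}(1) we may take $\hat\Delta_{s,n}:=\Delta_s(\hat f_n)$.
\end{proof}

To keep densities continuous we need a continuous substitute for the digits of a real number. The use of space-filling curves for this purpose goes back to Steinhaus (see \cite{Sagan}).

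\begin{lemma}\label{lem:peano}
For every $N\in\N$ there are continuous maps $\gamma_0,\gamma_1,\ldots:\I\to\I$ that are independent and uniformly distributed under $\lambda$ and satisfy $|\gamma_0(x)-x|\le1/N$ for all $x$.
\end{lemma}

\section{Relabellings and noise}\label{sec:noise}

From now on $\Omega$ is the interval $\I$, the torus $\T^2$ with $\T:=\mathbb R/\mathbb Z$, or the cube $\I^{\N_0}$ with the metric $\rho(\omega,\omega')=\sum_i2^{-i}|\omega_i-\omega'_i|$. In each case $\mu$ is the uniform (product) measure.

A \emph{noise} on $\Omega$ is a relabelling $\kappa$ from $(\Omega\times\I,\mu\otimes\lambda)$ to $(\Omega,\mu)$. It turns $f$ into the density
$$
 f^\kappa(\omega):=\int_{\I^d}f\big(\kappa_1(\omega_1,u_1),\dots,\kappa_d(\omega_d,u_d)\big)\,\mathrm du .
$$
To interpret this, let $(Y_v,U_v)_{v}$ have density $f\circ\kappa$ and put $X_v:=\kappa_v(Y_v,U_v)$. Then $X\sim f$ and $Y\sim f^\kappa$. Given $X$, the $Y_v$ are independent and the law of $Y_v$ depends on $X_v$ only. So $Y$ is a measurement of $X$ with independent errors. Since $(f^\kappa)_A=(f_A)^\kappa$, noise preserves uniform marginals, and
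\begin{equation}\label{eq:marg}
 I(f)^0\subseteq I(f^\kappa).
\end{equation}
We measure the size of a noise by
$$
 |\kappa|_1:=\max_v\int\rho(\kappa_v(\omega,u),\omega)\,\mathrm d\mu(\omega)\,\mathrm du,\qquad
 |\kappa|_\infty:=\max_v\sup_{\omega,u}\rho(\kappa_v(\omega,u),\omega).
$$
The map $f\mapsto f^\kappa$ is a linear contraction of $L^1$. Approximating $f$ by Lipschitz functions therefore gives
\begin{equation}\label{eq:small}
 |\kappa^j|_1\to0\quad\Longrightarrow\quad\|f^{\kappa^j}-f\|_1\to0 .
\end{equation}

Fix maps $\gamma_i$ as in Lemma \ref{lem:peano}. Define $h^0:\I\to\Omega$ as $\gamma_0$, as $(\gamma_0,\gamma_2)$ modulo one, or as $(\gamma_0,\gamma_2,\gamma_4,\dots)$, according to the choice of $\Omega$. The remaining maps $\xi_m:=\gamma_{2m-1}$, $m\ge1$, are kept in reserve. Call a relabelling $h$ from $\I$ to $\Omega$ \emph{finitary} if, for some $M$, every $h_v$ is a measurable function of $h^0,\xi_1,\dots,\xi_M$. For $m>M$ the pair $(h_v,\xi_m)$ then has law $\mu\otimes\lambda$. Hence, given a noise $\kappa$,
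$$
 h^{[m]}_v:=\kappa_v(h_v,\xi_m)
$$
defines another finitary relabelling. It reads the random input of the noise from an unused part of the observed value. The next lemma says that a fixed test function does not notice this when $m$ is large. It is a form of the classical approximation of Markov operators by measure-preserving maps \cite{Brown}.

\begin{lemma}\label{lem:imitate}
For every density $f$ on $\Omega^d$, every noise $\kappa$, every finitary $h$ and every measurable $\varphi_n:(\I^d)^n\to\I$,
$$
 \lim_{m\to\infty}\E_{f\circ h^{[m]}}\varphi_n=\E_{f^\kappa\circ h}\varphi_n .
$$
\end{lemma}
\begin{proof}
On $(\I^{dn},\lambda^{dn})$ consider $Z:=(h_v(x_{iv}))_{i,v}$ and $\Xi_m:=(\xi_m(x_{iv}))_{i,v}$, where $i\le n$ and $v\in V$. The variables $Z,\Xi_{M+1},\Xi_{M+2},\dots$ are independent, and each $\Xi_m$ is uniform. Put $\Phi(z,u):=\prod_{i\le n}f\big((\kappa_v(z_{iv},u_{iv}))_v\big)$. The two sample densities are
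$$
 F_m=\Phi(Z,\Xi_m)\qquad\text{and}\qquad F=\int\Phi(Z,u)\,\mathrm du .
$$
Given $Z$, the differences $F_m-F$ are independent and centred. If $\Phi$ is bounded, they form a bounded orthogonal sequence in $L^2$, and Bessel's inequality yields $\int\varphi_n(F_m-F)\to0$. In general $\Phi$ is integrable. Truncating it changes $F_m$ and $F$ in $L^1$ by an arbitrarily small amount that does not depend on $m$, so the conclusion persists.
\end{proof}

A category argument passes from one sample size to infinitely many. Such arguments were used for discernibility by Dembo and Peres \cite{DP}. Sutherland \cite{Suth} combines one with oscillating densities and obtains an inequality of the form \eqref{eq:main} for a single statement. The point of the following version is that the exceptional density is a relabelling of a prescribed $f$, so that it retains the entire structure of $f$.

\begin{theorem}\label{thm:principle}
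Let $f$ be a density on $\Omega^d$ and let $\kappa^1,\kappa^2,\dots$ be noises. Assume one of the following settings:
\begin{enumerate}
\item[(a)] $|\kappa^j|_1\to0$, and $\HH$ is the set of all relabellings from $\I$ to $\Omega$;
\item[(b)] the $\kappa^j$ are continuous, $|\kappa^j|_\infty\to0$, and $\HH$ is the set of all continuous relabellings from $\I$ to $\Omega$.
\end{enumerate}
Then for every test there is an $h\in\HH$ with
\begin{equation}\label{eq:main}
 \limsup_{n\to\infty}\E_{f\circ h}\varphi_n\ \ge\ \inf_{j\in\N,\ h'\in\HH}\ \limsup_{n\to\infty}\E_{f^{\kappa^j}\circ h'}\varphi_n .
\end{equation}
In setting (b), all $h_v$ can be chosen arbitrarily close to $h^0$ in the uniform metric.
\end{theorem}
\begin{proof}
Give $\HH$ the metric $\max_v\int\rho(h_v,h'_v)\,\mathrm d\lambda$ in setting (a), identifying maps that agree almost everywhere, and the metric $\max_v\sup\rho(h_v,h'_v)$ in setting (b). Both spaces are complete. The map $h\mapsto f\circ h\in L^1$ is continuous: this is clear for Lipschitz $f$, and it follows in general from $\|f\circ h-g\circ h\|_1=\|f-g\|_1$.

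Let $\HH_0$ be the closure of the finitary elements of $\HH$, and let $\beta$ be the right-hand side of \eqref{eq:main}. By \eqref{eq:tv}, the sets
$$
 O_k:=\{h\in\HH_0:\ \E_{f\circ h}\varphi_n>\beta-1/k\text{ for some }n\ge k\}
$$
are open in $\HH_0$. To see that they are dense, take a finitary $h\in\HH$ and $\varepsilon>0$. Choose $\kappa=\kappa^j$ of size less than $\varepsilon$, in the sense of the setting at hand. By the definition of $\beta$ there is an $n\ge k$ with $\E_{f^\kappa\circ h}\varphi_n>\beta-1/k$. Lemma \ref{lem:imitate} gives $h^{[m]}\in O_k$ for large $m$, and the distance from $h^{[m]}$ to $h$ is less than $\varepsilon$.

By Baire's theorem, $\bigcap_kO_k$ is dense in $\HH_0$, which contains $(h^0,\dots,h^0)$. Every element of this intersection satisfies \eqref{eq:main}.
\end{proof}

Together with Lemma \ref{lem:basic}(2), this gives a criterion for non-discernibility.

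\begin{corollary}\label{cor:principle}
Suppose that $f$ has uniform marginals, $I(f)=I$, and $I(f^{\kappa^j})=J$ for all $j$. In setting (a), the sets $\CC(I)$ and $\CC(J)$ are nonempty and not discernible. In setting (b), the same holds for $\CC_+(I)$ and $\CC_+(J)$, provided that $f$ is continuous and strictly positive.
\end{corollary}

\begin{example}[Three variables]\label{ex:three}
Let $d=3$, write $a_v:=1-2x_v$, and consider the copula density
$$
 c(x):=\big(1+\tfrac12a_1a_3\big)\big(1+\tfrac12a_2a_3\big).
$$
Up to symmetry, its only valid statement is $(1,2\,|\,3)$, so $c$ is faithful to the chain $1\to3\to2$. Let $\kappa$ resample the third coordinate with probability $r$: put $\kappa_3(x,u):=u/r$ for $u\le r$, and $\kappa_v(x,u):=x$ otherwise. Then $|\kappa|_1\le r$, and $q:=c^\kappa=(1-r)c+r(1+a_1a_2/12)$ satisfies
$$
 q-q_{13}q_{23}=\Big(\frac{r(1-r)}4a_3^2+\frac r{12}\Big)a_1a_2\not\equiv0 .
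$$
By Lemma \ref{lem:basic}(1), $I(q)=\emptyset$ for small $r>0$. Thus the chain and the complete DAG are not discernible.
\end{example}

\section{Arbitrary conditional independence structures}\label{sec:all}

Some conditional independences follow from marginal ones. Let $I^\flat$ be the set of all statements $(A,B\,|\,C)$ for which $C$ splits into disjoint, possibly empty parts $C_1,C_2$ with $(AC_1,BC_2\,|\,\emptyset)\in I$. The set $I^\flat$ depends on $I^0$ only, and $I(f)^\flat\subseteq I(f)$ for every density $f$. Whenever this inclusion is strict, small noise can be made to destroy a statement.

\begin{lemma}\label{lem:descent}
Let $\PP\in\{\CC,\CC_+\}$, and let $I\ne I^\flat$ occur in $\PP$. Then some $J\subsetneq I$ with $J^0=I^0$ occurs in $\PP$ and is such that $\PP(I)$ and $\PP(J)$ are not discernible.
\end{lemma}
\begin{proof}
\emph{Step 1: choice of a statement.} Choose $s=(A,B\,|\,C)\in I\setminus I^\flat$ with $|C|$ minimal. Then $C\ne\emptyset$. Fix $z\in C$ and put $D:=C\setminus\{z\}$. If $(A,z\,|\,D)\in I$, the contraction property of conditional independence gives $(A,Bz\,|\,D)\in I$. By minimality this statement lies in $I^\flat$, and then so does $s$. Hence $(A,z\,|\,D)\notin I$, and in the same way $(B,z\,|\,D)\notin I$.

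\emph{Step 2: active shifts.} Take an element of $\PP(I)$ and relabel each coordinate by the continuous measure-preserving map $t\mapsto2\operatorname{dist}(t,\mathbb Z)$ from $\T$ to $\I$. This gives a density $c$ on $\T^d$ with uniform marginals and $I(c)=I$. Write $x,t,y$ for the coordinates in $A,\{z\},D$. Call $\tau\in\T$ \emph{$A$-active} unless
\begin{equation}\label{eq:inactive}
 c_{AC}(x,t,y)\,c_C(t+\tau,y)=c_{AC}(x,t+\tau,y)\,c_C(t,y)\quad\text{for almost all }(x,t,y).
\end{equation}
If \eqref{eq:inactive} held for every $\tau$, integration over $\tau$ would give $c_{AC}c_D=c_{AD}c_C$, contrary to Step 1. So an $A$-active $\tau$ exists. For such a $\tau$ there is a set of $(t,y)$ of positive measure on which $c_C(t,y)$ and $c_C(t+\tau,y)$ are both positive and the conditional densities $c_{A|C}(\cdot\,|\,t,y)$ and $c_{A|C}(\cdot\,|\,t+\tau,y)$ differ.

If $\PP=\CC_+$, the inactive $\tau$ are the periods in $t$ of the continuous function $c_{A|C}$. They form a proper closed subgroup of $\T$, which is finite. In this case all sufficiently small $\tau\ne0$ are $A$-active. The same remarks apply to $B$.

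\emph{Step 3: mixing destroys $s$.} Let $\Omega:=\T^2$ and $f:=c\otimes c$, so that $I(f)=I$. Let $\tau=(\tau',\tau'')\in[-\frac12,\frac12]^2$, where $\tau'$ is $A$-active and $\tau''$ is $B$-active, and let $f_\tau$ be $f$ with its $z$-th argument shifted by $\tau$. We claim that $s$ fails for
$$
 g:=(1-r)f+rf_\tau,\qquad 0<r<1 .
$$
Write $X=(X',X'')$ for the two components of a random element of $\Omega^d$. Under $f$, the conditional density of $(X'_A,X''_B)$ given $X_C=(x'_C,x''_C)$ is $a_0(x'_A)b_0(x''_B)$, where $a_0:=c_{A|C}(\cdot\,|\,x'_C)$ and $b_0:=c_{B|C}(\cdot\,|\,x''_C)$. Under $f_\tau$ it is $a_1b_1$, with the conditioning values shifted. Under $g$ it is therefore $(1-w)a_0b_0+wa_1b_1$, where $w:=r(f_\tau)_C/g_C$. This density differs from the product of its two marginals by
$$
 w(1-w)\,(a_0-a_1)(x'_A)\,(b_0-b_1)(x''_B).
$$
On the product of the two sets of positive measure from Step 2 we have $g_C>0$, $0<w<1$, $a_0\ne a_1$ and $b_0\ne b_1$. The claim follows.

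\emph{Step 4: the noises.} We have $g=f^\kappa$, where $\kappa_z(\omega,u):=\omega+\chi(u)\tau$ with $\chi:=\mathbf 1_{[0,r]}$, and $\kappa_v(\omega,u):=\omega$ for $v\ne z$. If $\PP=\CC$, fix $\tau$ and let $r\to0$. This gives noises $\kappa^j$ as in setting (a).

If $\PP=\CC_+$, fix $r=\frac12$ and let $\tau\to0$. For each $\tau$, replace $\chi$ by a continuous $\tilde\chi:\I\to\I$. The result is still a noise, and $f^\kappa$ changes by at most $2\lambda(\chi\ne\tilde\chi)$ in $L^1$. By Lemma \ref{lem:basic}(1) we can choose $\tilde\chi$ so that $s$ still fails. This gives noises as in setting (b).

In both cases \eqref{eq:marg}, \eqref{eq:small} and Lemma \ref{lem:basic}(1) show that
$$
 I^0\subseteq I(f^{\kappa^j})\subseteq I\setminus\{s\}
$$
for large $j$. Along a subsequence $I(f^{\kappa^j})$ equals a fixed $J$, and Corollary \ref{cor:principle} applies.
\end{proof}

Iterating the lemma yields the first classification.

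\begin{theorem}\label{thm:all}
Let $\PP$ be one of $\DD$, $\CC$, $\CC_+$. For every feature $\theta$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\theta$ is learnable on $\PP$;
\item[(b)] $\theta$ is strongly learnable on $\PP$;
\item[(c)] $\theta(I)=\theta(J)$ whenever $I$ and $J$ occur in $\PP$ and $I^0=J^0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:est} shows that (c) implies (b), which implies (a). Assume (a). The same structures occur in $\DD$ and in $\CC$, so we may suppose that $\PP\in\{\CC,\CC_+\}$. Let $I$ occur in $\PP$. If $I\ne I^\flat$, Lemma \ref{lem:descent} provides a strictly smaller structure $J$ occurring in $\PP$ with $J^\flat=I^\flat$, and (a) forces $\theta(J)=\theta(I)$. After finitely many such steps we reach $I^\flat$. Thus $\theta(I)=\theta(I^\flat)$, and the right-hand side depends on $I^0$ only.
\end{proof}

\begin{example}
If $I^0=\emptyset$, then $I^\flat=\emptyset$. A Gaussian Markov chain with nonzero correlations has no marginal independence, so no learnable feature separates it from a vector without any conditional independence. Hence there is no consistent test of the hypothesis that the coordinates form a Markov chain in some order. There is not even one of the hypothesis that at least one conditional independence holds.
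\end{example}

\section{Pairs of graphical structures}\label{sec:pairs}

The descent in Lemma \ref{lem:descent} gives no control over $J$, and it may leave a given family of graphs. Under faithfulness we must instead produce a prescribed structure exactly.

A \emph{diagram} is a finite DAG $G$ whose vertex set is the disjoint union of $V$, a set $L$ of latent vertices, and a set $S$ of childless selection vertices. Let $I(G)$ consist of the statements $(A,B\,|\,C)$ for which $C\cup S$ $d$-separates $A$ from $B$. These are the independence models of ancestral graphs \cite{RS}. A DAG on $V$ is the case $L=S=\emptyset$. An undirected graph on $V$ is represented by replacing each edge $\{v,w\}$ with a selection vertex having parents $v$ and $w$. A density $f$ is \emph{Markov and faithful} to $G$ if $I(f)=I(G)$. We abbreviate $\PP(I(G))$ to $\PP(G)$.

The \emph{marginal dependence graph} $U(G)$ joins distinct $v,w\in V$ if $(v,w\,|\,\emptyset)\notin I(G)$. Since $d$-separation of sets is defined pair by pair, $(A,B\,|\,\emptyset)\in I(G)$ if and only if no edge of $U(G)$ joins $A$ to $B$. So $U(G)$ and $I(G)^0$ determine each other. If $S=\emptyset$, two vertices are joined in $U(G)$ exactly when they have a common ancestor; every vertex counts as its own ancestor.

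We rely on three standard results about DAGs.
\begin{enumerate}
\item[(G1)] In a Bayesian network, every $d$-separation gives a conditional independence \cite{Lau96,BFM}.
\item[(G2)] Every DAG carries a Bayesian network with binary variables that has no other conditional independences \cite{Meek,BFM}.
\item[(G3)] Two vertices are non-adjacent if and only if some set $d$-separates them. Two DAGs have the same $d$-separations if and only if they have the same skeleton and the same unshielded colliders \cite{VP}.
\end{enumerate}

The next two lemmas are proved in Appendix \ref{app:B}. The first shows that graphical structures occur arbitrarily close to independence.

\begin{lemma}\label{lem:poly}
For every diagram $G$ there are strictly positive polynomial densities $q^{(k)}$ on $\I^d$, of degree bounded in $k$, such that $I(q^{(k)})=I(G)$ and $q^{(k)}\to1$ uniformly. In particular, $\cop(q^{(k)})\in\CC_+(G)$ and $\cop(q^{(k)})\to1$ uniformly.
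\end{lemma}

The second shows that, near independence, noise can convert one graph into any other with the same marginal dependence graph. The construction expands the target density in cumulants. These vanish except on connected sets of the marginal dependence graph (compare \cite{DR}), and each remaining cumulant is assembled from pairwise dependences along a spanning tree.

\begin{lemma}\label{lem:synth}
Let $G,H$ be diagrams with $U(G)=U(H)$, and let $\varepsilon>0$. Then there are a density $g\in\CC_+$ and a continuous noise $\kappa$ on $\I$ such that
$$
 \|g-1\|_\infty<\varepsilon,\qquad I(g)\supseteq I(G),\qquad I(g^\kappa)=I(H).
$$
\end{lemma}

We can now decide every pair of graphical structures.

\begin{theorem}\label{thm:pairs}
Let $G$ and $H$ be diagrams.
\begin{enumerate}
\item Suppose that $U(G)\ne U(H)$, or that neither of $I(G)$ and $I(H)$ contains the other. Then $\DD(G)$ and $\DD(H)$ are discernible, by a test that almost surely errs only finitely often.
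\item Suppose that $U(G)=U(H)$ and $I(G)\supseteq I(H)$. Then for every test, the densities $c\in\CC_+(G)$ with
\begin{equation}\label{eq:pairs}
 \limsup_{n\to\infty}\E_c\varphi_n\ \ge\ \inf_{q\in\CC_+(H)}\ \limsup_{n\to\infty}\E_q\varphi_n
\end{equation}
form a dense $G_\delta$ subset of $(\CC_+(G),\|\cdot\|_\infty)$. In particular, $\CC_+(G)$ and $\CC_+(H)$ are not discernible.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $U(G)\ne U(H)$, use the first part of Lemma \ref{lem:est}. Otherwise choose $s\in I(G)\setminus I(H)$ and $s'\in I(H)\setminus I(G)$, and decide for $G$ when $\hat\Delta_{s,n}<\hat\Delta_{s',n}$. On $\DD(G)$ we have $\Delta_s=0<\Delta_{s'}$, and on $\DD(H)$ we have $\Delta_{s'}=0<\Delta_s$. So the decision is almost surely correct for large $n$.

(2) Let $\beta$ be the right-hand side of \eqref{eq:pairs}. The set in question is $\bigcap_k\bigcup_{n\ge k}\{c:\E_c\varphi_n>\beta-1/k\}$, which is a $G_\delta$ by \eqref{eq:tv}. To prove that it is dense, fix $c_0\in\CC_+(G)$ and $\eta\in(0,1)$. For $j\ge1$ let $g_j$ and $\tilde\kappa^j$ be given by Lemma \ref{lem:synth} with $\varepsilon=\eta2^{-j}$. Take $\Omega=\I^{\N_0}$ and
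$$
 f:=c_0\otimes g_1\otimes g_2\otimes\cdots .
$$
The product of the $g_j$ converges uniformly and lies between $1-\eta$ and $e^\eta$. Hence $f$ is continuous and strictly positive, with uniform marginals. By Lemma \ref{lem:basic}(3), $I(f)=I(G)$.

Let $\kappa^j$ act as $\tilde\kappa^j$ on the $j$-th coordinate of $\Omega$ and leave the other coordinates unchanged. It is continuous, and $|\kappa^j|_\infty\le2^{-j}$. The density $f^{\kappa^j}$ arises from $f$ by replacing the factor $g_j$ with $g_j^{\tilde\kappa^j}$. Therefore
$$
 I(f^{\kappa^j})=I(G)\cap I(H)=I(H),
$$
and $f^{\kappa^j}\circ h'\in\CC_+(H)$ for every continuous relabelling $h'$. Theorem \ref{thm:principle}(b) yields a density $c=f\circ h\in\CC_+(G)$ satisfying \eqref{eq:pairs}.

We may take $h$ so close to $h^0$ that the zeroth coordinate of $h_v(x)$ is within $2/N$ of $x$ for all $v$ and $x$, with $N$ as in Lemma \ref{lem:peano}. Since $c_0$ is uniformly continuous, $\|c-c_0\|_\infty$ is as small as we please when $N$ is large and $\eta$ is small. Finally, $\CC_+(G)\ne\emptyset$ by Lemma \ref{lem:poly}. So a test with $\E_q\varphi_n\to1$ on $\CC_+(H)$ has $\limsup_n\E_c\varphi_n=1$ for some $c\in\CC_+(G)$.
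\end{proof}

\begin{remark}
By Lemma \ref{lem:basic}(1), $\CC_+(G)$ is the intersection of an open and a closed set of continuous functions, so it is a Baire space. For $I(G)\ne I(H)$, part (2) thus says that an algorithm which is consistent throughout $\CC_+(H)$ is inconsistent at the \emph{typical} element of $\CC_+(G)$. Compare the equicontinuous models of \cite{BFM}, in which PC and FCI are consistent on an open and dense set.
\end{remark}

\begin{remark}
We do not know whether the criterion of Theorem \ref{thm:pairs} extends to all pairs of non-graphical structures. Also, our densities are continuous but in general not differentiable. For a single statement, Sutherland \cite{Suth} shows that the conditionally dependent densities can be taken smooth; we make no such claim.
\end{remark}

\section{Results for causal discovery}\label{sec:causal}

\subsection{Learnable features}

Let $\CC_+\subseteq\PP\subseteq\DD$ and let $\GG$ be any family of diagrams. The statistical model given by the Markov and faithfulness assumptions is $\PP(\GG):=\bigcup_{G\in\GG}\PP(G)$. We write $\theta(G)$ for $\theta(I(G))$.

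\begin{theorem}\label{thm:family}
A feature $\theta$ is learnable on $\PP(\GG)$ if and only if $\theta(G)=\theta(H)$ for all $G,H\in\GG$ with $U(G)=U(H)$ and $I(G)\supseteq I(H)$. In that case it is strongly learnable.
\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{thm:pairs}(2). Conversely, assume the condition. There are finitely many structures $I(G)$ with $G\in\GG$. For each pair of them with different values of $\theta$, run the test of Theorem \ref{thm:pairs}(1). Output the value of $\theta$ at a structure that wins all its tests, and an arbitrary value if there is none. Almost surely, for large $n$, the true structure wins all its tests. Every structure with a different value of $\theta$ then loses at least one, so the output is correct.
\end{proof}

For the usual families the condition becomes very simple. The maximal DAG in the following proof is known from the study of unconditional equivalence \cite{TIL,MDMS}.

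\begin{theorem}\label{thm:dags}
Let $\GG$ be the family of all DAGs on $V$, of all undirected graphs on $V$, of all diagrams without selection vertices, or of all diagrams. Then $\theta$ is learnable on $\PP(\GG)$ if and only if $\theta(G)$, for $G\in\GG$, is a function of $U(G)$. In particular, the Markov equivalence class is not learnable.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:family} it suffices to find, for each $G\in\GG$, some $\bar G\in\GG$ such that $U(\bar G)=U(G)$, $I(\bar G)\subseteq I(G)$, and $I(\bar G)$ depends only on $U(G)$.

For an undirected graph, make every connected component complete.

For the two families of diagrams, let $\bar G$ have one latent vertex for each edge of $U(G)$, with arrows to the two endpoints, and no other arrows. Then $(A,B\,|\,C)\in I(\bar G)$ exactly when no path of $U(G)$ inside $ABC$ joins $A$ to $B$. Hence $U(\bar G)=U(G)$ and $I(\bar G)=I(G)^\flat$. This set is contained in $I(G)$, because $I(G)$ is the structure of a density.

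For a DAG $G$, let $R(v)$ be the set of parentless ancestors of $v$. The closed neighbourhood of $v$ in $U(G)$ is $N(v)=\{w:R(w)\cap R(v)\ne\emptyset\}$. A parentless vertex belongs to $N(v)$ exactly when it belongs to $R(v)$. Therefore $R(v)\subseteq R(w)$ if and only if $N(v)\subseteq N(w)$. We denote this preorder, which depends only on $U(G)$, by $v\preceq w$.

Fix a topological order of $G$. Let $\bar G$ contain $v\to w$ if $R(v)\subsetneq R(w)$, or if $R(v)=R(w)$ and $v$ precedes $w$. This is a DAG containing $G$, so $I(\bar G)\subseteq I(G)$. A common ancestor $z$ of $v,w$ in $\bar G$ satisfies $\emptyset\neq R(z)\subseteq R(v)\cap R(w)$, so $U(\bar G)=U(G)$. The adjacent pairs of $\bar G$ are the comparable pairs. Its unshielded colliders $v\to z\leftarrow w$ are the triples with $v,w$ incomparable and $v,w\preceq z$. By (G3), $I(\bar G)$ depends only on $U(G)$.

For the last assertion, a chain and a complete graph on $V$ have different structures and the same marginal dependence graph.
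\end{proof}

Thus the connected components are all that can be learned about a Markov random field. On the other hand, a little side information removes the obstruction entirely.

\begin{corollary}\label{cor:edges}
The Markov equivalence class is strongly learnable on $\DD(\GG)$ if $\GG$ consists of all DAGs on $V$ with a given number of edges, or of all DAGs on $V$ whose skeleton is a forest.
\end{corollary}
\begin{proof}
Let $G,H\in\GG$ with $U(G)=U(H)$ and $I(G)\supseteq I(H)$. By (G3), the skeleton of $G$ is contained in that of $H$. The skeletons are equal: in the first case they have equally many edges, and in the second they are forests with the same components, namely those of $U(G)$. For an unshielded triple $v-z-w$, choose a set $C$ that separates $v$ and $w$ in $H$, and hence in $G$. In either graph, $z$ is a collider of the triple if and only if $z\notin C$. Thus $I(G)=I(H)$ by (G3), and Theorem \ref{thm:family} applies to $\theta(I)=I$.
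\end{proof}

\begin{example}[Three variables, continued]
There are eleven Markov equivalence classes of DAGs on three vertices. Seven of them can be recognized among all eleven: the empty graph, the three single edges, and the three colliders. The three chains are discernible from each other, but none is discernible from the complete DAG.
\end{example}

\subsection{Causation versus confounding}

With latent variables, a density with structure $I(G)$ need not arise from a causal model on $G$. We finish by showing that the obstruction persists for actual causal models.

Let $G$ be a diagram with $S=\emptyset$. A density is \emph{generated} by $G$ if it is the density of $X_V$ in a Bayesian network on $G$ whose latent variables take values in standard Borel spaces. Let $\mathcal B(G)$ be the set of all densities in $\CC_+(G)$ that are generated by $G$. Faithfulness is thus required of the observed variables.

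Define a diagram $G^\circ$ as follows. For each vertex $w$ of $G$ it has a latent vertex $w^\circ$, with an arrow to each $v\in V$ of which $w$ is an ancestor in $G$, and it has no other arrows. In $G^\circ$ no observed variable causes any other, and all dependence is due to confounding.

\begin{theorem}\label{thm:causal}
Let $G$ be a diagram with $S=\emptyset$, and let $(\psi_n)$ be a test with $\limsup_n\E_q\psi_n\le\alpha$ for every $q\in\mathcal B(G^\circ)$. Then some $c\in\mathcal B(G)$ satisfies $\liminf_n\E_c\psi_n\le\alpha$.
\end{theorem}
\begin{proof}
A Bayesian network on $G$ can be written as $X_w=F_w(X_{\mathrm{pa}(w)},\epsilon_w)$ with independent $\epsilon_w$. Each $X_v$ is then a function of the $\epsilon_w$ of its ancestors. So every density generated by $G$ is generated by $G^\circ$. The densities of Lemma \ref{lem:poly} are generated by $G$, by their construction, and (G1) gives $I(G^\circ)\subseteq I(G)$. Comparing common ancestors gives $U(G^\circ)=U(G)$.

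The property of being generated by a given diagram is preserved by passing to the copula. It is preserved by countable products, since independent networks can be run side by side. It is also preserved by relabellings: draw the new value $Y_v$ from the conditional law of the reference measure given $h_v=X_v$, and let the children of $v$ use $X_v=h_v(Y_v)$. Being generated by $G^\circ$ is in addition preserved by noise, because the observed vertices of $G^\circ$ have no children.

Now follow the proof of Theorem \ref{thm:pairs}(2) with $H=G^\circ$ and $c_0\in\mathcal B(G)$. The density $g$ constructed for Lemma \ref{lem:synth} is a relabelled product of copulas from Lemma \ref{lem:poly}, so it is generated by $G$. Hence $f$ is generated by $G$. For every continuous relabelling $h$ we obtain $f\circ h\in\mathcal B(G)$ and $f^{\kappa^j}\circ h\in\mathcal B(G^\circ)$. Apply Theorem \ref{thm:principle}(b) to $\varphi_n=1-\psi_n$. The right-hand side of \eqref{eq:main} is at least $1-\alpha$, which proves the claim.
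\end{proof}

\begin{example}
Let $G$ consist of $1\to3\leftarrow2$ and $3\to4$. In every diagram without selection that has the structure $I(G)$, vertex $3$ is an ancestor of vertex $4$. This is a standard case in which faithfulness identifies a causal relation despite possible confounding, and for discrete or Gaussian data the relation is detected consistently \cite{SGS}. By Theorem \ref{thm:causal}, this is impossible for continuous positive densities. A procedure that announces ``$3$ causes $4$'' with probability tending to one throughout $\mathcal B(G)$ has no pointwise asymptotic level $\alpha<1$, even over models in which no observed variable causes any other.
\end{example}

\appendix
\section{Supplementary material}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(1) Choose versions of $f_{B|C}$ and $g_{B|C}$ that are probability densities for every conditioning value. Then
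\begin{align*}
 \|f_{AC}f_{B|C}-g_{AC}g_{B|C}\|_1
 &\le\|f_{AC}-g_{AC}\|_1+\|g_Cf_{B|C}-g_{BC}\|_1\\
 &\le\|f_{AC}-g_{AC}\|_1+\|g_C-f_C\|_1+\|f_{BC}-g_{BC}\|_1 .
\end{align*}
Each of these three terms, and also $\|f_{ABC}-g_{ABC}\|_1$, is at most $\|f-g\|_1$. This proves the inequality. The second claim follows because there are finitely many statements.

(2) Integrating out one coordinate at a time gives $(f\circ h)_A=f_A\circ h$. Hence $\Delta_s(f\circ h)=\Delta_s(f)$.

(3) Both $f_{ABC}$ and $f_{AC}f_{BC}/f_C$ are probability densities, and both constructions commute with $\otimes$. Two products of probability densities coincide if and only if their factors do. This proves the claim for two factors. For the infinite product, the inclusion $\subseteq$ follows by splitting off one factor. The inclusion $\supseteq$ follows from (1), since the partial products converge in $L^1$.
\end{proof}

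\begin{proof}[Proof of Lemma \ref{lem:peano}]
Hilbert's curve $(a,b):\I\to\I^2$ is continuous, maps $\lambda$ to $\lambda^2$, starts at $(0,0)$ and ends at $(1,0)$; see \cite{Sagan}. For $0\le i<N$ and $x\in[i/N,(i+1)/N]$ put
$$
 \gamma_0(x):=\frac{i+a(Nx-i)}N,\qquad \tilde b(x):=b(Nx-i).
$$
The pair $(\gamma_0,\tilde b)$ is continuous and uniformly distributed on $\I^2$, and $|\gamma_0(x)-x|\le1/N$. Let $\gamma_k:=a\circ b^{k-1}\circ\tilde b$ for $k\ge1$, where the exponent denotes iteration. By induction, $(\gamma_0,\dots,\gamma_k,b^k\circ\tilde b)$ is uniformly distributed on $\I^{k+2}$.
\end{proof}

\section{Proofs}\label{app:B}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
A \emph{system} consists of bounded conditional densities $p_w(x_w\,|\,x_{\mathrm{pa}(w)})$ on $\I$ for $w\in V\cup L$, and of selection probabilities $p_w(x_{\mathrm{pa}(w)})\in[0,1]$ for $w\in S$. Put
$$
 \tilde q(x_V):=\int\prod_wp_w\,\mathrm dx_L .
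$$
If $\int\tilde q>0$, then $q:=\tilde q/\int\tilde q$ is the density of $X_V$ in a Bayesian network on $G$ with binary selection variables, conditionally on all of them being one. By (G1), $I(q)\supseteq I(G)$. The trivial system, with all $p_w\equiv1$, gives $q=1$.

Fix $s\notin I(G)$. By (G2) there are a binary network on $G$ and a value of $X_S$ of positive probability, conditionally on which $s$ fails. After renaming states, this value is $(1,\dots,1)$. Spread the two states of each $w\in V\cup L$ uniformly over the two halves of $\I$. By Lemma \ref{lem:basic}(2) this gives a system of step functions for which $s$ fails.

Apply the Bernstein--Kantorovich operator
$$
 K_m\phi(x):=(m+1)\sum_{i=0}^m\binom mi x^i(1-x)^{m-i}\int_{i/(m+1)}^{(i+1)/(m+1)}\phi\,\mathrm d\lambda
$$
in every variable of every $p_w$. This operator is positive, preserves constants and integrals, and satisfies $K_m\phi\to\phi$ in $L^1$. We thus obtain uniformly bounded polynomial systems whose densities $q$ converge in $L^1$ to that of the step system. By Lemma \ref{lem:basic}(1), $s$ fails for one of them, say $p^s$.

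Now form the convex combination, vertex by vertex, of the systems $p^s$, $s\notin I(G)$, with weights $t_s>0$ and of the trivial system with weight $1-\sum_st_s>0$. The resulting $\tilde q$ is strictly positive and is a polynomial in $(t,x)$. A statement $s=(A,B\,|\,C)$ holds at $t$ exactly when
$$
 \tilde q_{ABC}\,\tilde q_C-\tilde q_{AC}\,\tilde q_{BC}
$$
vanishes for all $x$, where $\tilde q_\emptyset:=\int\tilde q$. For $s\notin I(G)$ this polynomial in $(t,x)$ is not identically zero, as the vertex $t_s=1$ of the simplex shows. Hence $I(q)=I(G)$ for Lebesgue almost every $t$. Letting $t\to0$ through such values gives the sequence $q^{(k)}$. The assertion on copulas follows from \eqref{eq:cop}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:synth}]
Put $U:=U(G)=U(H)$. Let $q^{(k)}$ be the densities of Lemma \ref{lem:poly} for $H$, of degree at most $N$ in each variable. Let $\ell_0=1,\ell_1,\ell_2,\dots$ be the orthonormal Legendre polynomials on $\I$. For $\nu\in\{0,\dots,N\}^d$ write
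$$
 \ell_\nu(y):=\prod_v\ell_{\nu_v}(y_v),\qquad[\nu]:=\{v:\nu_v\ne0\}.
$$
Let $\Lambda$ be the set of those $\nu$ whose support $[\nu]$ has at least two elements and induces a connected subgraph of $U$.

\emph{Step 1: expansion of the target.} Let $q=q^{(k)}$ and $Y\sim q$, so that $q=\sum_\nu\E[\ell_\nu(Y)]\,\ell_\nu$. For $\nu\ne0$ let $\sigma_\nu$ be the joint cumulant of the variables $\ell_{\nu_v}(Y_v)$, $v\in[\nu]$. The moment--cumulant formula gives
$$
 q=\sum_{\mathcal F}\prod_{\nu\in\mathcal F}\sigma_\nu\ell_\nu ,
$$
where $\mathcal F$ runs through all sets of nonzero multi-indices with pairwise disjoint supports, including the empty set. If $[\nu]$ is disconnected in $U$, its variables split into two independent groups, so $\sigma_\nu=0$. The multi-indices with support $\{v\}$ contribute $\sum_{[\nu]=\{v\}}\sigma_\nu\ell_\nu=q_v-1$. Summing over these first, we obtain
\begin{equation}\label{eq:cumulant}
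 q(y)=\sum_{\mathcal F\subseteq\Lambda}\ \prod_{\nu\in\mathcal F}\sigma_\nu\ell_\nu(y)\prod_{v\notin\bigcup_{\nu\in\mathcal F}[\nu]}q_v(y_v),
\end{equation}
again with pairwise disjoint supports. As $k\to\infty$, the moments $\E[\ell_\nu(Y)]$ with $\nu\ne0$ tend to zero, and hence so do all $\sigma_\nu$.

\emph{Step 2: construction of $g$.} Nothing in this step depends on $k$. Choose $\delta>0$ with $(1+\delta)^{d|\Lambda|}<1+\varepsilon$. Lemma \ref{lem:poly} provides $p\in\CC_+(G)$ with $\|p-1\|_\infty\le\delta$. For each edge $e=\{v,w\}$ of $U$, the bivariate copula density $p_{vw}$ is not constant. So there are Legendre polynomials $a_{e,v},a_{e,w}$ of positive degree with
$$
 r_e:=\int a_{e,v}(x_v)\,a_{e,w}(x_w)\,p(x)\,\mathrm dx\ne0 .
$$
For each $\nu\in\Lambda$ choose a spanning tree $T_\nu$ of $[\nu]$ in $U$, and put $r_\nu:=\prod_{e\in T_\nu}r_e\ne0$. Assign to each pair $(\nu,e)$ with $e\in T_\nu$ its own map $\gamma_{\nu,e}$ from Lemma \ref{lem:peano}, and define
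$$
 g(x):=\prod_{\nu\in\Lambda}\prod_{e\in T_\nu}p\big(\gamma_{\nu,e}(x_1),\dots,\gamma_{\nu,e}(x_d)\big).
$$
This is a continuous relabelling of a product of at most $d|\Lambda|$ copies of $p$; if $\Lambda=\emptyset$, then $g=1$. Hence $g\in\CC_+$, $\|g-1\|_\infty<\varepsilon$ and $I(g)\supseteq I(G)$.

For $\nu\in\Lambda$ and $v\in[\nu]$ put
$$
 b_{\nu,v}:=\prod_{e\in T_\nu,\ e\ni v}a_{e,v}\circ\gamma_{\nu,e}.
$$
This function is continuous. It has integral zero, being a nonempty product of independent centred factors. For $X\sim g$, the vectors $(\gamma_{\nu,e}(X_v))_{v\in V}$ belonging to different pairs $(\nu,e)$ are independent, each with density $p$. Thus for arbitrary sets $R_\nu\subseteq[\nu]$,
\begin{equation}\label{eq:parity}
 \E\prod_{\nu\in\Lambda}\prod_{v\in R_\nu}b_{\nu,v}(X_v)
 =\prod_{\nu\in\Lambda}\prod_{e\in T_\nu}\int\prod_{v\in e\cap R_\nu}a_{e,v}(x_v)\,p(x)\,\mathrm dx .
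\end{equation}
If some $R_\nu$ is a nonempty proper subset of $[\nu]$, then an edge of $T_\nu$ has exactly one endpoint in $R_\nu$, and \eqref{eq:parity} vanishes. Otherwise \eqref{eq:parity} equals $\prod_{\nu:R_\nu=[\nu]}r_\nu$.

\emph{Step 3: construction of the noise.} For each $\nu\in\Lambda$ choose real numbers $t_{\nu,v}$, $v\in[\nu]$, of equal absolute value and with product $\sigma_\nu/r_\nu$. Define
$$
 \pi_v(y\,|\,x):=q_v(y)+\sum_{\nu\in\Lambda,\ v\in[\nu]}t_{\nu,v}\,\ell_{\nu_v}(y)\,b_{\nu,v}(x),\qquad x,y\in\I .
$$
As $k\to\infty$ we have $t_{\nu,v}\to0$ and $q_v\to1$ uniformly. Fix $k$ so large that all $\pi_v$ are strictly positive. They are continuous and satisfy
\begin{equation}\label{eq:kernel}
 \int\pi_v(y\,|\,x)\,\mathrm dy=1,\qquad\int\pi_v(y\,|\,x)\,\mathrm dx=q_v(y).
\end{equation}

Expand $\prod_v\pi_v(y_v\,|\,x_v)$. In each term, every $v$ selects either $q_v$ or one multi-index $\nu$; let $R_\nu$ be the set of vertices that select $\nu$. After integration against $g$, by \eqref{eq:parity}, only the terms in which each $R_\nu$ is empty or equal to $[\nu]$ remain. These correspond to the sets $\mathcal F$ in \eqref{eq:cumulant}, and each $\nu\in\mathcal F$ contributes the factor $r_\nu\prod_vt_{\nu,v}\,\ell_\nu(y)=\sigma_\nu\ell_\nu(y)$. Consequently
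\begin{equation}\label{eq:target}
 \int g(x)\prod_v\pi_v(y_v\,|\,x_v)\,\mathrm dx=q(y).
\end{equation}

Let $Q_v$ be the distribution function of $q_v$. For $\omega=Q_v(y)$ let $\kappa_v(\omega,\cdot)$ be the quantile function of the probability density $x\mapsto\pi_v(y\,|\,x)/q_v(y)$. This density is strictly positive and jointly continuous in $(x,y)$, so $\kappa_v$ is continuous. The image of $\lambda^2$ under $\kappa_v$ has density $\int\pi_v(y\,|\,x)\,\mathrm dy=1$ by \eqref{eq:kernel}, so $\kappa$ is a noise. By \eqref{eq:target} and \eqref{eq:cop}, $g^\kappa=\cop(q)$. Therefore $I(g^\kappa)=I(H)$.
\end{proof}

\end{document}
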